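\documentclass[reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,esint,hyperref}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\Om}{\Omega}
\newcommand{\na}{\nabla}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\data}{\mathtt{data}}
\newcommand{\iprod}[2]{\langle #1,#2\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

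\begin{document}

\title[The sharp range for very weak solutions to double phase systems]
{The sharp range of self-improvement for very weak solutions to double phase systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all exponents for which very weak solutions to double phase systems with a $C^{0,\al}$ coefficient self-improve to weak solutions. This happens exactly when $q<p+\al\max\{1,\frac{p-1}{n-1}\}$ and $(n-1-p)q<(n-1+\al)p$. In particular, in the borderline case $q/p=1+\al/n$ self-improvement holds if and only if $p\neq n$.
\end{abstract}

\keywords{Very weak solution, double phase problems, Lipschitz truncation, Caccioppoli inequality, counterexamples}
\subjclass[2020]{35D30, 35J60, 35J70}
\maketitle

\section{Introduction}

This paper is concerned with very weak solutions to the double phase system
\begin{equation}\label{me}
 -\dv\mA(x,\na u)=-\dv\left(|F|^{p-2}F+a(x)|F|^{q-2}F\right)\quad\text{in }\Om,
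\end{equation}
where $\Om\subset\RR^n$ is a bounded domain, $n\ge2$, and $u$ takes values in $\RR^N$, $N\ge 1$. We always assume that
\begin{equation}\label{exp}
 1<p<q<\infty,\qquad 0\le a(\cdot)\in C^{0,\al}(\Om),\qquad \al\in(0,1],
\end{equation}
and for $t\ge0$ we write
\[
 H(x,t):=t^p+a(x)t^q,\qquad h(x,t):=t^{p-1}+a(x)t^{q-1}.
\]
The Carath\'eodory field $\mA:\Om\times\RR^{Nn}\to\RR^{Nn}$ is only required to satisfy
\begin{equation}\label{str}
 \iprod{\mA(x,\xi)}{\xi}\ge\nu H(x,|\xi|),\qquad |\mA(x,\xi)|\le Lh(x,|\xi|)
\end{equation}
with constants $0<\nu\le L<\infty$. We abbreviate $\data:=(n,N,p,q,\al,\nu,L)$.

\begin{definition}
Let $h(\cdot,|F|)\in L^1(\Om)$. A map $u\in W^{1,1}(\Om,\RR^N)$ is a \emph{very weak solution} of \eqref{me} if $h(\cdot,|\na u|)\in L^1(\Om)$ and \eqref{me} holds in the sense of distributions. It is a \emph{weak solution} if in addition $H(\cdot,|\na u|)\in L^1_{\loc}(\Om)$.
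\end{definition}

The self-improving property is the assertion that, if $H(\cdot,|F|)\in L^1$, then every very weak solution with $[H(\cdot,|\na u|)]^\de\in L^1$ is a weak solution, provided that $\de<1$ is close enough to $1$. For $a\equiv0$ it is due to Iwaniec and Sbordone \cite{IS} and to Lewis \cite{L}. Some restriction on $\de$ is needed even then \cite{Se,CT}.

The energy density $H$ goes back to Zhikov \cite{Zh} and is a basic example of $(p,q)$-growth in the sense of Marcellini \cite{Ma}. Much of its regularity theory rests on the condition $q/p\le1+\al/n$, see \cite{BCM,CM1,ELM}. Baasandorj, Byun and Kim \cite{BBK} proved the self-improving property for \eqref{me} under the strict inequality
\begin{equation}\label{old}
 \frac qp<1+\frac\al n .
\end{equation}
Kaiho \cite{K} extended their theorem to systems of higher order, to lower order terms and to a larger class of coefficients, again under \eqref{old}. A parabolic counterpart is in \cite{KS}. Both \cite{BBK} and \cite{K} leave aside the case of equality in \eqref{old}.

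A larger range is known for the density of smooth functions among functions that already have finite energy. Set
\[
 q_1:=p+\al\max\left\{1,\frac{p-1}{n-1}\right\}.
\]
Density holds for $q\le q_1$, by Bul\'\i\v cek, Gwiazda and Skrzeczkowski \cite{BGS} if $p\le n$ and by H\"ast\"o and Ok \cite{HO} if $p>n$. It can fail for $q>q_1$, by Balci, Diening and Surnachev \cite{BDS}.

We find the exact range for self-improvement. It differs from the range for density in two respects: the endpoint is excluded, and a second obstruction appears in high dimensions. Define
\[
 q_2:=\begin{cases}p\,\dfrac{n-1+\al}{n-1-p}&\text{if }p<n-1,\\[2mm] \infty&\text{if }p\ge n-1,\end{cases}
 \qquad\qquad q_*:=\min\{q_1,q_2\}.
\]
One has $q_2<q_1$ exactly when $n>1+2p+p^2/\al$. Our main result is the following.

\begin{theorem}\label{main}
Assume \eqref{exp}, \eqref{str} and $q<q_*$. There exist $\de_0\in(0,1)$ and $c\ge1$, depending only on $\data$, with the following property. If $H(\cdot,|F|)\in L^1(\Om)$, $\de\in[\de_0,1)$, and $u$ is a very weak solution of \eqref{me} with $[H(\cdot,|\na u|)]^\de\in L^1(\Om)$, then $u$ is a weak solution, and
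\begin{equation}\label{est}
\begin{split}
 \fint_{B_r}H(x,|\na u|)\,dx
 &\le c\left(\fint_{B_{2r}}[H(x,|\na u|)]^\de\,dx\right)^{\frac1\de}
 +c[a]_{0,\al}r^\al\left(\fint_{B_{2r}}|\na u|^{p\de}\,dx\right)^{\frac q{p\de}}\\
 &\quad+c\fint_{B_{2r}}H(x,|F|)\,dx
\end{split}
\end{equation}
for every ball $B_{2r}\subset\Om$.
\end{theorem}

For all other exponents the conclusion fails, already for homogeneous scalar equations that come from strictly convex integrands.

\begin{theorem}\label{sharp}
Let $n\ge2$, $p>1$, $\al\in(0,1]$ and $q\ge q_*$. There exist a bounded convex domain $\Om\subset\RR^n$, a coefficient $0\le a\in C^{0,\al}(\Om)$ and a measurable, bounded, uniformly positive definite symmetric matrix field $M$ such that, for
\begin{equation}\label{AM}
 \mA(x,\xi):=\left(\iprod{M(x)\xi}{\xi}^{\frac{p-2}2}+a(x)\iprod{M(x)\xi}{\xi}^{\frac{q-2}2}\right)M(x)\xi,
\end{equation}
the equation $\dv\mA(x,\na u)=0$ has a scalar very weak solution $u$ with
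\[
 [H(\cdot,|\na u|)]^\de\in L^1(\Om)\ \text{ for all }\de\in(0,1),\qquad |\na u|\notin L^p_{\loc}(\Om).
\]
\end{theorem}

The exponent $q_2$ enters the proof of Theorem \ref{main} only through the choice of a cut-off function. The main step is a Caccioppoli inequality, which holds for all $q<q_1$.

\begin{theorem}\label{cacc}
Assume \eqref{exp}, \eqref{str} and $q<q_1$. There exist $\de_1\in(0,1)$ and $c\ge 1$, depending only on $\data$, with the following property. If $H(\cdot,|F|)\in L^1(\Om)$ and $u$ is a very weak solution of \eqref{me} with $[H(\cdot,|\na u|)]^{\de_1}\in L^1(\Om)$, then
\begin{equation}\label{cacc:1}
 \int_\Om\eta H(x,|\na u|)\,dx\le c\int_\Om\big[h(x,|\na u|)+h(x,|F|)\big]|u-u_0||\na\eta|\,dx+c\int_\Om\eta H(x,|F|)\,dx
\end{equation}
for all $u_0\in\RR^N$ and all Lipschitz functions $\eta\ge0$ with compact support in $\Om$. In particular, $u$ is a weak solution if it is locally bounded.
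\end{theorem}

We describe the ideas of the proofs. The coefficient $a$ can be frozen on a cube of side $\rho$ at all gradient levels $t\le\rho^{-\al/(q-p)}$. Condition \eqref{old} guarantees that the averages of $|\na u|$ over small cubes stay below this level. Without it they need not, and so we first compose $u$ with a map that makes its oscillation on every such cube at most $ct\rho$. For $q<p+\al$ we cut off the large values of $u$; the role of boundedness in this range is known from \cite{CM2,BGS}. For $p>n$ we collapse the images of the cubes on which $u$ oscillates too much. This is the flattening idea used for scalar functions in \cite{HO}, where it is traced to Giacomini and Trebeschi. Flattening each component separately would destroy coercivity, so we use a vectorial construction, Lemma \ref{collapse}. After this step we test the system with a Lipschitz truncation, as in \cite{L,BBK}.

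The main point is that the errors of both truncations are controlled by the derivative of one truncated energy $\Psi(t)$. We obtain $\Psi\le ct\Psi'+\text{const}$ on an interval $\rho^{-\beta_0}\le t\le\rho^{-\beta_1}$. Integration gains a power of $\rho$, and this compensates for the missing integrability. No Gehring lemma is needed. To pass to Theorem \ref{main}, we let the cut-off function vary only on good spheres and use the Sobolev inequality in dimension $n-1$, a device taken from \cite{BS,HS}. The examples for $q\ge q_1$ use the Cantor set geometry of \cite{BDS}, with logarithmically growing fields that reach the endpoint. Those for $q\ge q_2$ concentrate along a line, as do the examples in \cite{Gi,Ma}.

\begin{remark}
We have $q_*>p(1+\al/n)$ if $p\ne n$, and $q_*=p(1+\al/n)$ if $p=n$. Hence \eqref{old} is optimal only for $p=n$, and self-improvement holds in the borderline case $q/p=1+\al/n$ if and only if $p\ne n$.
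\end{remark}

\begin{remark}
Theorem \ref{main} contains the estimate of \cite{BBK}, with $\de_0$ now independent of $[a]_{0,\al}$. Indeed, for $s\in\{p\de,p\}$ the second term on the right of \eqref{est} is at most the first one multiplied by
\[
 c[a]_{0,\al}\,r^{\al-n(q-p)/s}\|\na u\|_{L^s(B_{2r})}^{q-p}.
\]
If \eqref{old} holds and $\de$ is close to $1$, the choice $s=p\de$ makes this factor at most $1$ for small $r$. If $q/p=1+\al/n$ and $p\neq n$, the choice $s=p$ does the same for small balls in any compact subset of $\Om$.
\end{remark}

\begin{remark}
Sharpness refers to the class \eqref{str}, which is the class studied in \cite{BBK}. We do not claim that one can take $M=I$ in Theorem \ref{sharp}.
\end{remark}

Section \ref{sec2} collects three auxiliary lemmas. Theorems \ref{cacc}, \ref{main} and \ref{sharp} are proved in Sections \ref{sec3}, \ref{sec4} and \ref{sec5}, respectively.

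\section{Preliminaries}\label{sec2}

Open and closed balls are written $B_r(x)$ and $\overline B_r(x)$, integral averages $\fint$, and characteristic functions $\chi$. The H\"older seminorm of $a$ is $[a]_{0,\al}$, and $\osc_Qv$ is the diameter of the essential range of $v$ on $Q$. Constants $c$ depend only on $\data$, unless stated otherwise. We shall use that
\begin{equation}\label{hom}
 \la^{p-1}h(x,t)\le h(x,\la t)\le\la^{q-1}h(x,t)\quad(\la\ge1),\qquad h(x,s)t\le H(x,s)+H(x,t).
\end{equation}

The first lemma is the Lipschitz truncation of Acerbi and Fusco \cite{AF} on a cube.

\begin{lemma}\label{lip}
Let $Q\subset\RR^n$ be an open cube, $v\in W^{1,1}(Q,\RR^N)$ and $t>0$. There is a Lipschitz map $w:Q\to\RR^N$ such that, with $c\equiv c(n,N)$,
\[
 |\na w|\le ct,\qquad|w-v|\le\osc_Qv,\qquad t|\{w\ne v\}|\le c\int_{Q\cap\{|\na v|>t\}}|\na v|\,dx.
\]
\end{lemma}

\begin{proof}
Let $g$ be the Hardy--Littlewood maximal function of $|\na v|\chi_Q$. Outside a null set we have $|v(x)-v(y)|\le c|x-y|(g(x)+g(y))$. Extend $v$ from $\{g\le2t\}$ to a $ct$-Lipschitz map, and compose it with the nearest point projection onto the closed convex hull of the essential range of $v$. The last estimate is the weak type $(1,1)$ inequality for $|\na v|\chi_{Q\cap\{|\na v|>t\}}$.
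\end{proof}

The second is a Poincar\'e inequality that involves only the large values of the gradient.

\begin{lemma}\label{poin}
Let $Q$ be a cube of side $\rho$, and let $0\le z\in W^{1,1}(Q)$ vanish on at least half of $Q$. There is $c_P\equiv c_P(n)\ge1$ such that
\[
 \int_Q\left(\frac z\rho-c_Pt\right)_+dx\le c_P\int_{Q\cap\{|\na z|>t\}}|\na z|\,dx\qquad\text{for all }t>0.
\]
\end{lemma}

\begin{proof}
By \cite[Lemma 7.16]{GT}, $z(x)\le c\int_Q|x-y|^{1-n}|\na z(y)|\,dy$ for a.e. $x\in Q$. Since $\int_Q|x-y|^{1-n}dy\le c\rho$, the set $\{|\na z|\le t\}$ contributes at most $c\rho t$. Integrate the remaining part in $x$.
\end{proof}

The third lemma concerns the target space. For a finite Borel measure $\mu$ on $\RR^N$, put
\[
 \mM\mu(y):=\sup_{r>0}\frac{\mu(\overline B_r(y))}{r}.
\]
The sets $\{\mM\mu>\la\}$ are open.

\begin{lemma}\label{collapse}
Let $\la>0$. The set $\{\mM\mu>\la\}$ is covered by countably many balls whose radii sum to at most $5\mu(\RR^N)/\la$. Moreover, there is a $2\sqrt N$-Lipschitz map $T:\RR^N\to\RR^N$ which is the identity on $\{\mM\mu\le\la\}$, is locally constant on $\{\mM\mu>40\la\}$, and satisfies $|T(y)-y|\le30\sqrt N\mu(\RR^N)/\la$ for all $y$.
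\end{lemma}

\begin{proof}
The first assertion follows from Vitali's covering lemma, applied to the balls with $\mu(\overline B_r(y))>\la r$. Put $Z:=\{\mM\mu\le\la\}$ and $O:=\{\mM\mu>40\la\}$. The complement of $Z$ contains no segment longer than $10\mu(\RR^N)/\la$, so every point is within this distance of $Z$.

Let $d(y,y')$ be the infimum, over all polygonal paths from $y$ to $y'$, of the length of the part of the path outside $O$. This is a pseudometric with $d(y,y')\le|y-y'|$, and it vanishes on each ball contained in $O$. We claim that
\begin{equation}\label{dlow}
 d(z,y)\ge\tfrac12|z-y|\qquad\text{for }z\in Z,\ y\in\RR^N.
\end{equation}
Let $R=|z-y|$. Each $y'\in O\cap B_R(z)$ is the centre of a ball with $40\la r<\mu(\overline B_r(y'))\le\la(R+r)$. Thus $r<R$, and all these balls lie in $\overline B_{2R}(z)$, which has mass at most $2\la R$. By Vitali's lemma, $O\cap B_R(z)$ is covered by balls whose diameters sum to at most $10\cdot2\la R/(40\la)=R/2$. Hence the radii $\varrho\in(0,R)$ for which $\partial B_\varrho(z)$ misses $O$ form a set of measure at least $R/2$. A path from $z$ to $y$ meets all these spheres, and $|\cdot-z|$ is $1$-Lipschitz. This proves \eqref{dlow}.

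Define the components of $T$ by $T^i(y):=\inf_{z\in Z}\big(z^i+2d(z,y)\big)$. By \eqref{dlow},
\[
 y^i\le T^i(y)\le y^i+3\dist(y,Z).
\]
Also $|T^i(y)-T^i(y')|\le2d(y,y')$. These inequalities give all the stated properties.
\end{proof}

\section{Caccioppoli inequality}\label{sec3}

In this section $q<q_1$, $H(\cdot,|F|)\in L^1(\Om)$, and $u$ is a very weak solution with $[H(\cdot,|\na u|)]^{\de_1}\in L^1(\Om)$, where $\de_1$ is still to be chosen. We fix $\eta$ as in Theorem \ref{cacc}. Since $u-u_0$ solves the same system, we take $u_0=0$. Constants $C$ may also depend on $u,F,a,\eta$ and $\Om$, but not on the parameters $\rho$ and $t$ below. Constants $c$ do not depend on $\de_1$.

\subsection{Settings and notation}\label{set}

\begin{enumerate}
\item[1.] The field $b:=\mA(x,\na u)-|F|^{p-2}F-a(x)|F|^{q-2}F$ is integrable. By mollification, $\int_\Om\iprod b{\na\varphi}\,dx=0$ for all Lipschitz maps $\varphi$ with compact support in $\Om$. By \eqref{str} and Young's inequality,
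\begin{equation}\label{b}
 \iprod b{\na u}\ge\frac\nu2H(x,|\na u|)-cH(x,|F|),\qquad|b|\le Lh(x,|\na u|)+h(x,|F|).
\end{equation}

\item[2.] We fix exponents $0<\beta_0<\beta_1<\al/(q-p)$ and $\sigma>0$, depending only on $n,p,q,\al$.

\emph{Case I: $q<p+\al$.} We take $\beta_0>1$ and $\sigma:=1$.

\emph{Case II: $p+\al\le q<q_1$.} Here $p>n$ and $\frac{n-1}{p-1}<\frac\al{q-p}$. We take $\beta_1>\frac{n-1}{p-1}$. Then we take $\beta_0$ so close to $\beta_1$, and $s\in(n,p)$ so close to $p$, that
\[
 \sigma:=\beta_0s-\beta_1-(n-1)>0.
\]

\item[3.] We put
\[
 \kappa:=\min\left\{p-1,\frac1{q-1}\right\}\in(0,1),\qquad\varepsilon:=q(1-\de_1).
\]
We require that $\varepsilon\le\kappa$, and in Case II also that $p\de_1\ge s$. In Case II we use the continuous representative of $u$.

\item[4.] For $\rho=2^{-j}$, $j\in\mathbb N$, let $t_0:=\rho^{-\beta_0}$ and $t_1:=\rho^{-\beta_1}$. Let $\mQ$ be the family of open cubes $Q$ of side $\rho$, with centres $x_Q\in\frac\rho2\mathbb Z^n$, that meet $\supp\eta$. Each point lies in at most $2^n$ of them. Choose $0\le\zeta_Q\in C_0^\infty(Q)$ with $|\na\zeta_Q|\le c/\rho$ and $\sum_{Q\in\mQ}\zeta_Q=1$ near $\supp\eta$. We take $\rho$ so small that $\overline Q\subset\Om$ for all $Q\in\mQ$, and that $[a]_{0,\al}(\sqrt n\rho)^\al t_1^{q-p}\le1$. Then
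\begin{equation}\label{freeze}
 \sup_Qh(\cdot,t)\le2\inf_Qh(\cdot,t)\qquad\text{for }Q\in\mQ,\ 0<t\le t_1.
\end{equation}

\item[5.] We define a function $m\ge0$ on $\Om$, depending on $\rho$, which governs the truncation of the values of $u$. In Case I we set $m:=|u|/\rho$. In Case II we call $Q\in\mQ$ \emph{bad} if $\osc_Qu>t_0\rho$. We let $\mu$ be the sum, over all bad cubes $Q$, of point masses of size $\osc_Qu$ at $u(x_Q)$, and we set
\[
 m:=80t_1\min\{1,\mM\mu(u)\}.
\]
Morrey's inequality gives $\sum_{Q\in\mQ}(\osc_Qu)^s\le C\rho^{s-n}$, so that
\begin{equation}\label{mass}
 \frac{t_1}{t_0}\mu(\RR^N)\le C\frac{t_1}{t_0}(t_0\rho)^{1-s}\rho^{s-n}=C\rho^\sigma.
\end{equation}

\item[6.] Finally, with $G:=\max\{|\na u|,m\}$ we define
\[
 \Psi(t):=\int_\Om\eta H(x,|\na u|)\min\left\{1,\frac tG\right\}^\kappa dx,\qquad
 P_t:=H(x,|\na u|)\left(\frac tG\right)^\kappa\chi_{\{G>t\}}.
\]
Since $[H(x,|\na u|)]^{1-\de_1}\le C\max\{1,G\}^\varepsilon$ and $\varepsilon\le\kappa$, we have
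\begin{equation}\label{apriori}
 \Psi(t)+\int_\Om P_t\,dx\le Ct^\varepsilon\qquad\text{for }t\ge1.
\end{equation}
By Fubini's theorem, $\Psi$ is locally absolutely continuous, and
\begin{equation}\label{der}
 t\Psi'(t)=\kappa\int_\Om\eta P_t\,dx\qquad\text{for a.e. }t.
\end{equation}
\end{enumerate}

\subsection{Truncations and energy estimates}

We first check that $\Psi(t_0)$ recovers the whole energy in the limit.

\begin{lemma}\label{fatou}
In the setting of Subsection \ref{set},
\[
 \int_\Om\eta H(x,|\na u|)\,dx\le\liminf_{\rho=2^{-j}\to0}\Psi(t_0).
\]
\end{lemma}

\begin{proof}
By Fatou's lemma it suffices to show that, for a.e. $x$ with $\na u(x)\ne0$, we have $m(x)\le t_0$ for all large $j$. In Case I this holds because $t_0\rho\to\infty$.

In Case II, $m(x)>t_0$ means that $u(x)\in O_j:=\{\mM\mu>t_0/(80t_1)\}$. By Lemma \ref{collapse} and \eqref{mass}, $O_j$ is covered by balls whose radii sum to at most $C2^{-j\sigma}$. Hence each coordinate projection of $Z:=\limsup_jO_j$ is a null set in $\RR$. The gradient of a real-valued Sobolev function vanishes a.e. on the preimage of a null set \cite[Theorem 6.19]{LL}. Applying this to each component, we get $\na u=0$ a.e. on $u^{-1}(Z)$.
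\end{proof}

The next lemma carries out both truncations.

\begin{lemma}\label{trunc}
In the setting of Subsection \ref{set}, let $t\in[t_0,t_1]$. There are $v\in W^{1,1}(\Om,\RR^N)$ and Lipschitz maps $w_Q:Q\to\RR^N$, $Q\in\mQ$, such that
\begin{gather}
 v=u\ \text{ on }\{m\le t\},\qquad|v|\le|u|+C\rho^\sigma,\qquad|\na v|\le c_1|\na u|\chi_{\{m\le40t\}},\label{t1}\\
 |\na w_Q|+\frac{|w_Q-v|}\rho\le ct\quad\text{a.e. in }Q,\label{t2}\\
 \int_{Q\cap\{w_Q\ne v\}}(t+m)\,dx\le c\int_{Q\cap D_t}|\na u|\,dx.\label{t3}
\end{gather}
Here $c_1\equiv c_1(N)$, and $D_t:=\{|\na u|>t,\ m\le K|\na u|\}$ for a constant $K\equiv K(n)$.
\end{lemma}

\begin{proof}
With $c_P$ from Lemma \ref{poin}, put $K_1:=c_P+3$, $K_2:=K_1+c_P$ and $K:=40K_2$. Suppose that $v$ satisfies \eqref{t1} and that $\osc_Qv\le ct\rho$. Then Lemma \ref{lip}, applied at the level $c_1t$, gives a map $w_Q$ which satisfies \eqref{t2} and
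\begin{equation}\label{t4}
 t|Q\cap\{w_Q\ne v\}|\le c\int_{Q\cap\{|\na u|>t,\ m\le40t\}}|\na u|\,dx\le c\int_{Q\cap D_t}|\na u|\,dx.
\end{equation}
We call this the standard choice of $w_Q$.

\textbf{Case I.} Fix a smooth function $\psi:[0,\infty)\to[0,1]$ with $\psi=1$ on $[0,1]$ and $\psi=0$ on $[2,\infty)$, and put $v:=\psi(m/t)u$. Then \eqref{t1} holds, $v=0$ on $\{m\ge2t\}$, and $|v|\le2t\rho$.

Suppose first that $m\ge K_1t$ on at least half of $Q$. We take $w_Q:=0$, so that \eqref{t2} holds and $\{w_Q\neq v\}\subset\{m<2t\}$. The function $z:=(K_1t\rho-|u|)_+$ satisfies $z/\rho-c_Pt\ge t$ on $\{m<2t\}$. Lemma \ref{poin} therefore gives
\[
 t|Q\cap\{m<2t\}|\le c_P\int_{Q\cap\{|\na u|>t,\ m<K_1t\}}|\na u|\,dx,
\]
and \eqref{t3} follows.

Otherwise we make the standard choice. Lemma \ref{poin} for $z:=(|u|-K_1t\rho)_+$ gives
\[
 \int_Q(m-K_2t)_+\,dx\le c_P\int_{Q\cap\{|\na u|>t\}}|\na u|\,dx.
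\]
On $\{|\na u|>t\}\setminus D_t$ we have $m>K|\na u|>Kt$, and so $c_P|\na u|\le m/40\le\frac12(m-K_2t)$. This part of the right-hand side can be absorbed. We obtain
\[
 \int_Q(m-K_2t)_+\,dx\le2c_P\int_{Q\cap D_t}|\na u|\,dx,
\]
which together with \eqref{t4} proves \eqref{t3}.

\textbf{Case II.} Let $T$ be given by Lemma \ref{collapse} for $\la:=t/(80t_1)$, and put $v:=T\circ u$. Note that $40\la\le\frac12$. As $u$ is continuous, $v$ is locally constant on the open set $\{m>40t\}=\{\mM\mu(u)>40\la\}$. Thus \eqref{t1} follows from Lemma \ref{collapse} and \eqref{mass}.

If $m>40t$ throughout $Q$, then $v$ is constant on $Q$ and we take $w_Q:=v$. This covers all bad cubes. Indeed, if $Q$ is bad and $x\in Q$, then the closed ball of radius $\osc_Qu$ about $u(x)$ has mass at least $\osc_Qu$, so $m(x)=80t_1$.

Any other cube $Q$ satisfies $\osc_Qu\le t_0\rho\le t\rho$ and contains a point $x'$ with $\mM\mu(u(x'))\le40\la$. We make the standard choice. Let $x\in Q$ and $r>0$ be such that $\mu_r:=\mu(\overline B_r(u(x)))>0$. Every atom of $\mu$ has mass larger than $t_0\rho$, so $|u(x)-u(x')|\le\mu_r$. Consequently
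\[
 \mu_r\le40\la\big(r+|u(x)-u(x')|\big)\le40\la r+\tfrac12\mu_r.
\]
Hence $m\le80t$ on $Q$, and \eqref{t3} follows from \eqref{t4}.
\end{proof}

\begin{lemma}\label{ode}
In the setting of Subsection \ref{set}, put
\[
 \mathcal R:=\int_\Om|b||u||\na\eta|\,dx+\int_\Om\eta H(x,|F|)\,dx.
\]
There is $c_0\equiv c_0(\data)$ such that
\[
 \Psi(t)\le c_0t\Psi'(t)+c\mathcal R+C(\rho^\sigma+\rho t^\varepsilon)\qquad\text{for a.e. }t\in[t_0,t_1].
\]
\end{lemma}

\begin{proof}
With $v$ and $w_Q$ from Lemma \ref{trunc}, define
\[
 \varphi:=\sum_{Q\in\mQ}\zeta_Qw_Q,\qquad E:=\bigcup_{Q\in\mQ}\big(Q\cap\{w_Q\ne v\}\big),\qquad Y:=h(x,t)(t+m)\chi_E.
\]
The map $\varphi$ is Lipschitz. Near $\supp\eta$ we have $\na\varphi=\sum\zeta_Q\na w_Q+\sum(w_Q-v)\otimes\na\zeta_Q$. Hence, by \eqref{t2}, a.e. on $\supp\eta$,
\begin{equation}\label{phi}
 |\na\varphi|\le ct,\qquad|\varphi-v|\le ct\rho\chi_E,\qquad\na\varphi=\na v\ \text{ outside }E.
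\end{equation}

\textbf{Step 1: Estimates on $E$.} On $D_t$ we have $t<G\le K|\na u|$. Since $\kappa\le p-1$, \eqref{hom} gives
\[
 h(x,t)|\na u|\le H(x,|\na u|)\left(\frac t{|\na u|}\right)^{p-1}\le KP_t\qquad\text{on }D_t.
\]
By \eqref{freeze} and \eqref{t3} it follows that $\int_{Q\cap\{w_Q\ne v\}}h(x,t)(t+m)\,dx\le c\int_QP_t\,dx$. We sum over $Q$ and use $\osc_Q\eta\le C\rho$ and \eqref{apriori}. This yields
\begin{equation}\label{Y}
 \int_\Om Y\,dx\le Ct^\varepsilon,\qquad\int_\Om\eta Y\,dx\le c\int_\Om\eta P_t\,dx+C\rho t^\varepsilon.
\end{equation}
Next we show that $th(x,|\na u|)\le P_t+Y$ on $E$. If $|\na u|\le t\max\{1,(m/t)^\kappa\}$, the left-hand side is at most $Y$, by \eqref{hom} and $\kappa(q-1)\le1$. Otherwise $G>t$ and $t/|\na u|\le(t/G)^\kappa$, so it is at most $P_t$. Writing $W:=P_t+Y+H(x,|F|)$ and using \eqref{b} and \eqref{hom}, we conclude that
\begin{equation}\label{bE}
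 t|b|\chi_E\le cW.
\end{equation}

\textbf{Step 2: A pointwise inequality.} We claim that
\begin{equation}\label{point}
 \iprod b{\na\varphi}\ge\frac\nu2H(x,|\na u|)\chi_{\{G\le t\}}-cW\qquad\text{a.e. on }\supp\eta.
\end{equation}
On $E$ this follows from \eqref{phi}, \eqref{bE} and $H(x,|\na u|)\chi_{\{G\le t\}}\le H(x,t)\le Y$. On $\{G\le t\}\setminus E$ we have $\na\varphi=\na u$, and \eqref{b} applies. On $\{G>t\}\setminus E$ we have
\[
 |\na\varphi|\le c\min\{|\na u|,t\}\chi_{\{m\le40t\}}
\]
by \eqref{t1} and \eqref{phi}. At points where $G>t$ and $m\le40t$,
\[
 H(x,\min\{|\na u|,t\})\le h(x,|\na u|)\min\{|\na u|,t\}=\frac{tH(x,|\na u|)}{\max\{|\na u|,t\}}\le40P_t.
\]
Thus $|b||\na\varphi|\le cP_t+cH(x,|F|)$ on $\{G>t\}\setminus E$, and \eqref{point} is proved.

\textbf{Step 3: Testing.} We test the system with $\eta\varphi$. By \eqref{t1}, \eqref{phi}, \eqref{bE}, \eqref{Y} and \eqref{apriori},
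\begin{align*}
 \int_\Om\eta\iprod b{\na\varphi}\,dx\le\int_\Om|b||\varphi||\na\eta|\,dx
 &\le\int_\Om|b||u||\na\eta|\,dx+C\rho^\sigma+C\rho\int_\Om W\,dx\\
 &\le\mathcal R+C(\rho^\sigma+\rho t^\varepsilon).
\end{align*}
Combining this with \eqref{point} and \eqref{Y}, we get
\[
 \int_{\{G\le t\}}\eta H(x,|\na u|)\,dx\le c\int_\Om\eta P_t\,dx+c\mathcal R+C(\rho^\sigma+\rho t^\varepsilon).
\]
It remains to add $\int_\Om\eta P_t\,dx$ to both sides and to use \eqref{der}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cacc}]
We may assume that $\mathcal R<\infty$. Put $\mathcal R_\rho:=c\mathcal R+C(\rho^\sigma+\rho t_1^\varepsilon)$, with the constants of Lemma \ref{ode}. By that lemma, $t^{-1/c_0}(\Psi(t)-\mathcal R_\rho)$ is nondecreasing on $[t_0,t_1]$. Using \eqref{apriori}, we find
\[
 \Psi(t_0)\le\mathcal R_\rho+\left(\frac{t_0}{t_1}\right)^{1/c_0}\Psi(t_1)
 \le c\mathcal R+C\left(\rho^\sigma+\rho^{1-\beta_1\varepsilon}+\rho^{(\beta_1-\beta_0)/c_0-\beta_1\varepsilon}\right).
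\]
Now fix $\de_1\equiv\de_1(\data)$ so close to $1$ that item 3 of Subsection \ref{set} holds and
\[
 \beta_1\varepsilon<\min\left\{1,\frac{\beta_1-\beta_0}{c_0}\right\}.
\]
Letting $\rho\to0$ and using Lemma \ref{fatou} and \eqref{b}, we obtain \eqref{cacc:1}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec4}

We need a cut-off function for which the right-hand side of \eqref{cacc:1} is finite. Put $k:=n-1$. The condition $q<q_2$ says that $\frac1p-\frac1k<\frac{k+\al}{kq}$. We can therefore choose first $\theta>1$ and then $\de_0\in[\de_1,1)$, both close to $1$, such that
\begin{equation}\label{theta}
 p\de_0>1,\qquad
 \frac1{p\de_0}-\frac1k<\min\left\{\frac1{p\theta},\frac{k+\al\theta}{kq\theta}\right\},\qquad
 \frac{q-1}{q\de_0}+\frac1{q\theta}\le1.
\end{equation}
By H\"older's inequality it suffices to prove the theorem for $\de=\de_0$, which we assume from now on. The rescaling $u(x_0+rx)/r$ preserves $\data$ and multiplies $[a]_{0,\al}$ by $r^\al$. So we may also assume that $B_{2r}=B_2(0)$. Let $a_0:=\inf_{B_2}a$.

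\begin{lemma}\label{sphere}
Let $\Sigma=\partial B_\varrho$ with $1<\varrho<\frac32$, and let $w\in W^{1,1}(\Sigma,\RR^N)$ have tangential gradient $\na_\tau w$. Then
\begin{align*}
 \left(\int_\Sigma[H(x,|w|)]^\theta\,dS\right)^{\frac1\theta}
 &\le c\left(\int_\Sigma\big[H(x,|\na_\tau w|)+|w|^p+a_0|w|^q\big]^\de\,dS\right)^{\frac1\de}\\
 &\quad+c[a]_{0,\al}\left(\int_\Sigma(|\na_\tau w|+|w|)^{p\de}\,dS\right)^{\frac q{p\de}}.
\end{align*}
\end{lemma}

\begin{proof}
Let $s:=\max\{1,kq\theta/(k+\al\theta)\}\le q\theta$. By \eqref{theta}, in dimension $k$ we have the embeddings $W^{1,p\de}\subset L^{p\theta}\cap L^s$ and $W^{1,q\de}\subset L^{q\theta}$. They control the contributions of $|w|^p$ and $a_0|w|^q$ to the left-hand side. It remains to treat $a_1|w|^q$, where $a_1:=a-a_0\le4^\al[a]_{0,\al}$.

For $x\in\Sigma$ with $a_1(x)>0$, put $r(x):=\frac18\big(a_1(x)/(2[a]_{0,\al})\big)^{1/\al}\le\frac12$. On the cap $\Sigma\cap B_{r(x)}(x)$ we have $|a_1-a_1(x)|\le a_1(x)/2$, so $a_1$ is comparable to $[a]_{0,\al}r(x)^\al$ there. By Besicovitch's theorem, countably many such caps $\Sigma_i$, with radii $r_i$, cover $\Sigma\cap\{a_1>0\}$ with overlap at most $c(n)$. The Sobolev--Poincar\'e inequality
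\[
 \left(\fint_{\Sigma_i}|w|^{q\theta}\,dS\right)^{\frac1{q\theta}}\le cr_i\left(\fint_{\Sigma_i}|\na_\tau w|^{q\de}\,dS\right)^{\frac1{q\de}}+\left(\fint_{\Sigma_i}|w|^s\,dS\right)^{\frac1s}
\]
gives
\begin{align*}
 \int_{\Sigma_i}(a_1|w|^q)^\theta\,dS
 &\le cr_i^{k+q\theta-k\theta/\de}\left(\int_{\Sigma_i}(a|\na_\tau w|^q)^\de\,dS\right)^{\frac\theta\de}\\
 &\quad+c[a]_{0,\al}^\theta\,r_i^{k+\al\theta-kq\theta/s}\left(\int_{\Sigma_i}|w|^s\,dS\right)^{\frac{q\theta}s}.
\end{align*}
Both exponents of $r_i$ are nonnegative, and both $\theta/\de$ and $q\theta/s$ are at least $1$. We sum over $i$ and use the embedding $W^{1,p\de}(\Sigma)\subset L^s(\Sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Step 1: Choice of the cut-off function.} Let $u_0:=\fint_{B_2}u\,dx$, $w:=u-u_0$, and
\[
 f_1:=\big[H(x,|\na u|)+|w|^p+a_0|w|^q\big]^\de,\qquad f_2:=(|\na u|+|w|)^{p\de}.
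\]
The Poincar\'e inequalities with exponents $p\de$ and $q\de$ give
\[
 \int_{B_2}f_1\,dx\le c\int_{B_2}[H(x,|\na u|)]^\de\,dx,\qquad\int_{B_2}f_2\,dx\le c\int_{B_2}|\na u|^{p\de}\,dx.
\]
For a.e. $\varrho$, the restriction of $w$ to $\partial B_\varrho$ belongs to $W^{1,1}$ and $|\na_\tau w|\le|\na u|$. By Chebyshev's inequality there is a set $S\subset(1,\frac32)$ of such radii with $|S|\ge\frac14$ and
\[
 \int_{\partial B_\varrho}f_i\,dS\le8\int_{B_2}f_i\,dx\qquad\text{for }\varrho\in S,\ i=1,2.
\]
Put $\eta(x):=|S\cap(|x|,2)|/|S|$. Then $0\le\eta\le1$, $\eta=1$ on $B_1$, $\eta=0$ outside $B_{3/2}$, and $|\na\eta(x)|\le4\chi_S(|x|)$ a.e. Lemma \ref{sphere} yields
\begin{equation}\label{cut}
\begin{split}
 \left(\int_{B_2}[H(x,|w||\na\eta|)]^\theta\,dx\right)^{\frac1\theta}
 &\le c\left(\int_{B_2}[H(x,|\na u|)]^\de\,dx\right)^{\frac1\de}\\
 &\quad+c[a]_{0,\al}\left(\int_{B_2}|\na u|^{p\de}\,dx\right)^{\frac q{p\de}}.
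\end{split}
\end{equation}

\textbf{Step 2: Finiteness of the energy and conclusion.} For all $s,t\ge0$,
\[
 h(x,s)t\le[H(x,s)]^{\frac{p-1}p}[H(x,t)]^{\frac1p}+[H(x,s)]^{\frac{q-1}q}[H(x,t)]^{\frac1q}.
\]
The last inequality in \eqref{theta} remains true with $p$ in place of $q$. Hence \eqref{cut} and H\"older's inequality show that $[h(x,|\na u|)+h(x,|F|)]|w||\na\eta|$ is integrable. We apply Theorem \ref{cacc} with $\eta^q$ in place of $\eta$ and conclude that $\int\eta^qH(x,|\na u|)\,dx<\infty$.

Since $(q-1)p/(p-1)\ge q$, Young's inequality gives
\[
 \eta^{q-1}h(x,s)t\le\tau\eta^qH(x,s)+c(\tau)H(x,t)\qquad\text{for all }\tau>0.
\]
We insert this in \eqref{cacc:1}, with $t=|w||\na\eta|$ and $\tau$ small, and absorb the finite term:
\[
 \int_{B_2}\eta^qH(x,|\na u|)\,dx\le c\int_{B_2}H(x,|w||\na\eta|)\,dx+c\int_{B_2}H(x,|F|)\,dx.
\]
Together with \eqref{cut}, this proves \eqref{est}.
\end{proof}

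\section{Proof of Theorem \ref{sharp}}\label{sec5}

The notation of Sections \ref{sec3} and \ref{sec4} is no longer in force. The symbols $\lesssim$ and $\approx$ hide positive constants that depend only on the fixed exponents. We first reduce the theorem to the construction of a function and a divergence-free field.

\begin{lemma}\label{real}
Let $u\in W^{1,1}(\Om)$ and $b\in L^1(\Om,\RR^n)$ satisfy $\dv b=0$ and
\begin{equation}\label{pair}
 \iprod b{\na u}\gtrsim H(x,|\na u|),\qquad|b|\lesssim h(x,|\na u|)\qquad\text{a.e. in }\Om.
\end{equation}
Then $u$ is a very weak solution of $\dv\mA(x,\na u)=0$, where $\mA$ is given by \eqref{AM} with a matrix field $M$ as in Theorem \ref{sharp}.
\end{lemma}

\begin{proof}
By \eqref{pair}, $h(x,|\na u|)\lesssim|b|\in L^1(\Om)$. Where $\na u=0$ we have $b=0$, and we take $M=I$. Elsewhere put $\omega:=\na u/|\na u|$ and $\beta:=b/h(x,|\na u|)$, so that $|\beta|\approx\iprod\beta\omega\approx1$. The symmetric matrix
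\[
 M_0:=I-\omega\otimes\omega+\frac{\beta\otimes\beta}{\iprod\beta\omega}
\]
is positive definite and satisfies $M_0\omega=\beta$. By compactness its eigenvalues are $\approx1$. Let $\tau(x)\approx1$ be the unique positive solution of
\[
 \tau^{p/2}|\na u|^{p-1}+a(x)\tau^{q/2}|\na u|^{q-1}=\iprod\beta\omega h(x,|\na u|).
\]
For $M:=\tau M_0/\iprod\beta\omega$ we then have $\mA(x,\na u)=b$.
\end{proof}

\subsection{A pair of fields over a Cantor set}

Fix integers $k,l\ge1$ and real numbers $\ga\in(0,k]$, $A\ge2$ and $B\ge0$. Let $\|\cdot\|$ be the maximum norm on $\RR^k$.

If $\ga<k$, define $\la\in(0,\frac12)$ by $2^k\la^{k-\ga}=1$, and put $y_j:=\la^j(\frac12-\la)/(1-\la)$ for $j\ge0$. The cube of generation $0$ is $[-1,1]^k$. Each cube of generation $j-1$ is split into $2^k$ equal cubes $\widehat Q$. The closed cubes $Q$ of side $2\la^j$ concentric with these form generation $j$. Let $\mathcal C$ be the resulting Cantor set, and let $\mu$ be the probability measure on $\mathcal C$ with $\mu(Q)=2^{-kj}$ for cubes of generation $j$. Put $d:=0$ on $\mathcal C$, and
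\[
 d(x):=y_j+\|x-x_Q\|-\la^j\qquad\text{for }x\in\widehat Q\setminus Q,
\]
where $Q$ has generation $j\ge1$ and centre $x_Q$. This expression equals $y_j$ on $\partial Q$ and $y_{j-1}$ on $\partial\widehat Q$. Hence $d$ is well defined and $1$-Lipschitz. If $\ga=k$, we take instead $\mathcal C:=\{0\}$, the unit point mass $\mu$ at $0$, $d(x):=\|x\|$ and $y_0:=1$.

In both cases $d=y_0$ on the boundary of $[-1,1]^k$. For $0<y<y_0$, the set $\{d<y\}$ consists of $\approx y^{\ga-k}$ disjoint open cubes, which we call the \emph{sections} at height $y$. Each section $S$ has side $\approx y$, and
\begin{equation}\label{sect}
 \mu(S)\approx y^{k-\ga},\qquad\dist(\mathcal C\cap S,\partial S)\gtrsim y,\qquad|\{d<y\}|\approx y^\ga.
\end{equation}
On $D:=(-1,1)^k\times(0,y_0)$ we use the functions
\[
 \ell(x,y):=\max\{d(x),y\},\qquad s:=\frac y\ell,\qquad\La:=\log\frac e\ell\ge1.
\]

\begin{lemma}\label{cantor}
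There exist a divergence-free field $X\in L^1(D,\RR^{k+1})$, a function $w\in W^{1,1}(D)$ with zero trace on $\{y=0\}$, and positive locally Lipschitz functions $f,g$ on $D$ such that
\begin{gather}
 |X|\approx f,\qquad|\na w|\approx s^{l-1}g,\qquad-\iprod X{\na w}\approx|X||\na w|,\label{c1}\\
 \ell^{-\ga}\La^B\lesssim f\lesssim\ell^{-\ga}\La^{B+1},\qquad\ell^{-1}\La^{A-1}\lesssim g\lesssim\ell^{-1}\La^A,\label{c2}\\
 |\na\log f|+|\na\log g|\lesssim\La/\ell.\label{c3}
\end{gather}
\end{lemma}

\begin{proof}
Let $D^+:=D\cap\{y>d\}$ and $D^-:=D\cap\{y<d\}$. The field $X$ will rise from $\mathcal C$ through $D^+$, cross the graph of $d$, and fall vertically through $D^-$.

\textbf{Step 1: The field in $D^+$.} Let $0\le\phi\in C_0^\infty(\RR^k)$ have integral $1$ and support in a small ball about $0$. Put
\[
 \Pi(x,y):=y^{-k}\int\phi\left(\frac{x-z}y\right)\left(\frac{x-z}y,1\right)d\mu(z),
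\]
and let $\pi$ be the last component of $\Pi$. Direct differentiation shows that $\dv\Pi=0$. By \eqref{sect}, if the support of $\phi$ is small enough, then $\pi(\cdot,y)$ is supported in the sections $S$ at height $y$, at distance $\gtrsim y$ from their boundaries, and
\begin{equation}\label{pi}
 |\Pi|\lesssim\pi\lesssim y^{-\ga},\qquad|\na\pi|\lesssim y^{-\ga-1},\qquad\int_S\pi(x,y)\,dx\approx y^{k-\ga}.
\end{equation}
With a constant $K\ge1$ to be chosen, let
\[
 \sigma(y):=y^{-\ga}\log^B(e/y),\qquad\Gamma(y):=K\log^{B+1}(e/y).
\]
Then $-\sigma'\approx\sigma/y$ and $-\Gamma'=K(B+1)y^{\ga-1}\sigma$. Let $\mathcal N(x):=c_kx/|x|^k$, where $c_k>0$ is such that $\dv\mathcal N$ is the unit point mass at $0\in\RR^k$. For $x$ in a section $S$ at height $y$, with centre $x_S$, define
\[
 J(x,y):=-\Gamma'(y)\int_S\mathcal N(x-z)\pi(z,y)\,dz-\frac{\sigma'(y)}k(x-x_S),\qquad X:=\Gamma\Pi+(J,\sigma).
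\]
Since $\dv_xJ=-\Gamma'\pi-\sigma'$, we have $\dv X=0$ away from the heights $y_j$. The vertical component $\Gamma\pi+\sigma$ is continuous across these heights. Hence $\dv X=0$ in $D^+$. Moreover, $|J|\lesssim K\sigma$ by \eqref{pi}.

\textbf{Step 2: The field in $D^-$.} For a.e. $x$, the point $x$ lies on a face of a section $S$ at height $y=d(x)$, and $\na d(x)$ is the outer unit normal to that face. For $z\in S\cap\supp\pi(\cdot,y)$ we have $\iprod{\mathcal N(x-z)}{\na d(x)}\gtrsim y^{1-k}$. The second term of $J$ also points outwards. By \eqref{pi}, the boundary value of $J$ therefore satisfies $\iprod J{\na d}\gtrsim K\sigma$, with a constant independent of $K$. We fix $K$ so large that
\[
 \beta(x):=\iprod{J(x,d(x))}{\na d(x)}-\sigma(d(x))\approx\sigma(d(x)),
\]
and we put $X:=(0,-\beta(x))$ in $D^-$. This field is divergence-free in $D^-$. Since $\Pi$ vanishes on the graph of $d$, the product of $X$ with the normal vector $(\na d,-1)$ equals $\beta$ on both sides of the graph. Thus $\dv X=0$ in $D$.

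Put $f:=\sigma(\ell)+\Gamma(y)\pi$. By \eqref{pi}, and since $\ell=y$ wherever $\pi\ne0$, the function $f$ satisfies \eqref{c2} and \eqref{c3}. We have $|X|\approx f$. The vertical component of $X$ equals $f$ in $D^+$, and $X$ points straight down in $D^-$.

\textbf{Step 3: The function $w$.} Put
\[
 w:=\La^A(2s^l-s^{2l})+\La^{A-1}s^l,\qquad g:=\ell^{-1}\La^{A-1}\big(1+\La(1-s)\big).
\]
Since $|\na s|+|\na\La|\lesssim1/\ell$, the function $g$ satisfies \eqref{c2} and \eqref{c3}. In $D^+$ we have $s=1$, so $w$ depends only on $y$ and $-\partial_yw\approx g$. In $D^-$ we have $\ell=d(x)$, and
\begin{gather*}
 \partial_yw=ls^{l-1}\ell^{-1}\La^{A-1}\big(1+2\La(1-s^l)\big)\approx s^{l-1}g,\\
 |\na_xw|\lesssim s\,\partial_yw+s^l\ell^{-1}\La^{A-1}\lesssim\partial_yw.
\end{gather*}
This proves \eqref{c1}. By \eqref{sect}, $|\{\ell<t\}|\approx t^{1+\ga}$ for $t<y_0$. So $X$, $w$ and $\na w$ are integrable, by \eqref{c2}. Finally, $w$ is locally Lipschitz in $D$, and $w(x,y)\to0$ as $y\to0$ for every $x\notin\mathcal C$. Hence its trace on $\{y=0\}$ vanishes.
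\end{proof}

\subsection{The examples}

If $q\ge q_*$, then at least one of the following three cases occurs. In each of them we construct $a$, $u$ and $b$ as in Lemma \ref{real}, with the integrability properties claimed in Theorem \ref{sharp}. In the first two cases we use the following observation about positive locally Lipschitz functions $a$ on $D$:
\begin{equation}\label{hold}
 a\lesssim\ell^\al/\La\quad\text{and}\quad|\na\log a|\lesssim\La/\ell\qquad\Longrightarrow\qquad a\in C^{0,\al}(\overline D).
\end{equation}
Indeed, $|\na a^{1/\al}|\lesssim\La^{1-1/\al}\le1$, so $a^{1/\al}$ is Lipschitz on the convex set $D$.

\medskip
\textbf{Case 1: $p\le n$ and $q\ge p+\al$.} We apply Lemma \ref{cantor} with
\[
 k=n-1,\qquad\ga=p-1,\qquad l=1,\qquad A=\max\left\{2,\frac{q+1}{q-p}\right\},\qquad B=A(p-1).
\]
On $D$ put $u:=w$, $b:=-X$ and $a:=fg^{1-q}$. By \eqref{c2},
\[
 g^{p-1}\lesssim f,\qquad a\lesssim\ell^{q-p}\La^{q-A(q-p)}\le\ell^\al/\La.
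\]
Hence $h(\cdot,|\na u|)\approx f$, and \eqref{pair} follows from \eqref{c1}. By \eqref{c3} and \eqref{hold}, $a\in C^{0,\al}(\overline D)$.

Let $\Om:=(-1,1)^{n-1}\times(-y_0,y_0)$. We extend $u$ and the horizontal components of $b$ as odd functions of $y$, and we extend $a$ and the vertical component of $b$ as even functions. Then $u\in W^{1,1}(\Om)$ and \eqref{pair} is preserved. For $\varphi\in C_0^\infty(\Om)$, put $\psi(x,y):=\varphi(x,y)-\varphi(x,-y)$. Then
\[
 \int_\Om\iprod b{\na\varphi}\,dx\,dy=\int_D\iprod b{\na\psi}\,dx\,dy.
\]
To see that this vanishes, multiply $\psi$ by a cut-off function of $y$ which is $0$ for $y<\tau$, is $1$ for $y>2\tau$, and has slope at most $2/\tau$. The product is a test function in $D$. Since $|\psi|\le2y\|\na\varphi\|_\infty$, the integral changes by at most a constant times $\int_{D\cap\{y<2\tau\}}|b|$, which tends to $0$ with $\tau$. So $\dv b=0$ in $\Om$.

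Finally, on $D$ we have
\[
 \ell^{-p}\lesssim|\na u|^p\le H(\cdot,|\na u|)\lesssim\ell^{-p}\La^{A+B+1},\qquad|\{\ell<t\}|\approx t^p\quad(t<y_0).
\]
Thus $[H(\cdot,|\na u|)]^\de\in L^1(\Om)$ for all $\de<1$. On the other hand, $|\na u|^p$ is not integrable over $\{\ell<y_0/2\}$, which is relatively compact in $\Om$.

\medskip
\textbf{Case 2: $p>n$ and $q\ge p+\al\frac{p-1}{n-1}$.} Now $X$ and $\na w$ exchange their roles. We apply Lemma \ref{cantor} with
\[
 k=1,\qquad\ga=\frac{n-1}{p-1},\qquad l=n-1,\qquad B=\frac{p+1}{q-p},\qquad A=1+(B+1)(p-1).
\]
As $D$ is a rectangle, there is $V\in W^{1,1}(D)$ with $\na V=(X_2,-X_1)$. Let
\[
 \Om:=\{(x,z)\in(-1,1)\times\RR^{n-1}:|z|<y_0\}.
\]
We regard functions on $D$ as functions on $\Om$ by setting $y=|z|$, and we put
\[
 u:=V,\qquad b:=y^{2-n}\left(-\partial_yw,\ \partial_xw\,\frac z{|z|}\right),\qquad a:=\ell^{2-n}gf^{1-q}.
\]
Approximating $V$ by functions smooth on $\overline D$, we see that $u\in W^{1,1}(\Om)$. By \eqref{c1},
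\[
 |\na u|\approx f,\qquad|b|\approx\ell^{2-n}g,\qquad\iprod b{\na u}=-y^{2-n}\iprod X{\na w}\approx|b||\na u|.
\]
By \eqref{c2},
\[
 f^{p-1}\lesssim\ell^{1-n}\La^{A-1}\lesssim\ell^{2-n}g,\qquad a\lesssim\ell^{\ga(q-p)}\La^{p-B(q-p)}\le\ell^\al/\La.
\]
As in Case 1, it follows that \eqref{pair} holds and that $a\in C^{0,\al}(\Om)$.

We have $b\in L^1(\Om)$, because $\na w\in L^1(D)$. For $\varphi\in C_0^\infty(\Om)$, let $\psi(x,y)$ be the integral of $\varphi(x,y\omega)$ over the unit sphere $|\omega|=1$ in $\RR^{n-1}$ (a sum of two terms if $n=2$). Then $\psi$ is smooth on $\overline D$ and vanishes near the three sides of $D$ other than $\{y=0\}$. On that side $w$ has zero trace. Polar coordinates and integration by parts give
\[
 \int_\Om\iprod b{\na\varphi}\,dx\,dz=\int_D(\partial_xw\,\partial_y\psi-\partial_yw\,\partial_x\psi)\,dx\,dy=0.
\]
Finally, on $\Om$ we have
\[
 \ell^{-\ga p}\lesssim|\na u|^p\le H(\cdot,|\na u|)\lesssim\ell^{-\ga p}\La^{A+B+1},\qquad|\{\ell<t\}|\approx t^{\ga+n-1}=t^{\ga p},
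\]
and we conclude as in Case 1.

\medskip
\textbf{Case 3: $p<n-1$ and $q\ge q_2$.} Put $k:=n-1$ and $\Om:=\{(z,y)\in\RR^k\times\RR:|z|<1,\ |y|<1\}$. We modify the pair $u=y$, $b=(0,1)$ in a sequence of thin tubes.

We first describe one tube $\{\varrho<R\}$, where $\varrho:=|z|$ and $R<1$. Let $0<r<R/4$. All implicit constants will be independent of $r$ and $R$. Put
\[
 U:=r^{1-k/p}\ge1,\qquad a(\varrho):=r^{-p}U^{p-q}(1-\varrho/r)_+.
\]
Since $q\ge q_2$, we have $r^{-p}U^{p-q}=r^{q(k-p)/p-k}\le r^\al$, and so $[a]_{0,\al}\le1$. Choose a smooth nonincreasing function $\zeta$ with $\zeta=1$ on $[0,R/2]$ and $\zeta=0$ on $[R,\infty)$. Define
\begin{align*}
 I(\varrho)&:=h(\varrho,U)=U^{p-1}\big(1+r^{-p}(1-\varrho/r)\big),&J(\varrho)&:=\varrho^{1-k}\int_0^\varrho\tau^{k-1}I(\tau)\,d\tau&&(\varrho\le r),\\
 I(\varrho)&:=J(r)(r/\varrho)^{k-1}\zeta'(\varrho),&J(\varrho)&:=J(r)(r/\varrho)^{k-1}\zeta(\varrho)&&(\varrho>r).
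\end{align*}
Then $J$ is continuous and $(\varrho^{k-1}J)'=\varrho^{k-1}I$. Also $0\le J\lesssim(U/r)^{p-1}\approx J(r)$. Since $J(r)r^{k-1}\approx r^{k/p-1}$, we can take $r$ so small that $|I|\le\frac16$ for $\varrho>r$. Define $g\ge0$ by
\[
 \frac g{g+U}\,h(\varrho,g+U)=J\quad(\varrho\le r),\qquad g^{p-1}=J\quad(\varrho>r).
\]
The first equation has a unique solution, since its left-hand side increases from $0$ to $\infty$ with $g$. It implies that $g\le U$ or $g^{p-1}\le2J$. Hence
\begin{equation}\label{g}
 g\lesssim\frac Ur\min\left\{1,\left(\frac r\varrho\right)^{\frac{k-1}{p-1}}\right\},\qquad g\approx\frac Ur=r^{-k/p}\ \text{ on }(r,2r).
\end{equation}
Let $\phi(\varrho):=\int_\varrho^\infty g\,d\tau$. As $k>p$, \eqref{g} gives $\phi\approx U$ on $[0,r]$. For $\varrho>r$ we have $\phi\le g$, because $g$ is nonincreasing there and vanishes beyond $R<1$. Now set
\[
 u:=y+e^y\phi(\varrho),\qquad b:=\left(-e^yJ(\varrho)\frac z\varrho,\ 1+e^yI(\varrho)\right).
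\]
Then $\dv b=0$ and $\na u=(-e^ygz/\varrho,\,1+e^y\phi)$. Outside the tube, $u=y$ and $b=(0,1)$. For $\varrho<r$, considering $g\le U$ and $g>U$ separately, we find
\[
 |\na u|\approx g+U,\qquad|b|\approx J+I\lesssim h(\varrho,g+U),\qquad\iprod b{\na u}\approx Jg+IU\approx H(\varrho,g+U),
\]
and $Jg+IU\lesssim r^{-k}$. For $\varrho>r$ we have $a=0$ and
\[
 |\na u|\approx1+g,\qquad|b|\approx1+g^{p-1},\qquad\iprod b{\na u}\approx1+g^p.
\]
Thus \eqref{pair} holds. Since $p(k-1)/(p-1)>k$, these estimates and \eqref{g} give, for every $\de<1$ close to $1$,
\begin{equation}\label{tube}
 \int_{\{\varrho<R,\ |y|<1\}}[H(\cdot,|\na u|)]^\de\,dz\,dy\le c(\de)\big(R^k+r^{k(1-\de)}\big),\qquad
 \int_{\{\varrho<R,\ |y|<1/2\}}|\na u|^p\,dz\,dy\gtrsim1.
\end{equation}

For $i\ge1$ we place such a tube around the axis $z=(2^{-i},0,\dots,0)$, with $R_i=2^{-i-3}$ and $r_i<R_i/4$ small enough. The tubes are disjoint. Outside them we keep $u=y$, $b=(0,1)$ and $a=0$. The resulting coefficient is the supremum of the individual ones, so $[a]_{0,\al}\le1$. The right-hand sides of the first estimate in \eqref{tube} are summable in $i$. Hence $[H(\cdot,|\na u|)]^\de\in L^1(\Om)$ for all $\de<1$. For $\de$ close to $1$ we have $|\na u|+|b|\lesssim1+[H(\cdot,|\na u|)]^\de$. So the modifications of $u$ are summable in $W^{1,1}(\Om)$ and those of $b$ in $L^1(\Om)$, and therefore $\dv b=0$. By the second estimate in \eqref{tube}, $|\na u|\notin L^p_{\loc}(\Om)$.

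\medskip
In each of the three cases, Lemma \ref{real} completes the proof of Theorem \ref{sharp}. \qed

\end{document}
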